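# Solitary Waves Generated by Wind over Shallow Water: Existence for the Two-Fluid Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully developed laminar flow of air over a horizontal layer of water is studied in order to decide whether wind can sustain a soliton. Earlier evidence comes from formally derived amplitude equations. Here it is proved that the two-fluid Navier–Stokes equations themselves have exponentially localized travelling waves
$$\eta=-\frac{3\delta}{2\alpha}\,\varepsilon^2\,\mathrm{sech}^2\tfrac12\varepsilon(x-ct)+O(\varepsilon^3),$$
where $\alpha$ and $\delta$ are determined by the basic flow. The waves bifurcate at the threshold of long-wave instability, and no moving forcing is applied.

The hypotheses are verified for plane Couette flow, plane Poiseuille flow and every wind between them. It suffices that the liquid be at least ten times as viscous as the gas and at most a tenth as deep, and that the Reynolds numbers based on the *wave* speed be below 2. For given values of the other parameters, at most one value of gravity and finitely many values of surface tension are excluded. The Reynolds number of the wind may be arbitrarily large if the water is shallow enough. It is also shown that, in the absence of resonance, small solitary waves near the long-wave speed occur only near the threshold.

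**Keywords:** Air–sea interaction, Two-fluid interface, Hydrodynamic stability, Solitons

## 1. Introduction

A solitary wave on a viscous liquid can keep its form only by drawing energy from the mean flow. Sajjadi and Khanal [1], building on Blennerhassett [2], expanded the equations for air over water about a neutral mode and obtained a cubic–quintic complex Schrödinger equation. From numerical solutions of that equation they concluded that wind can generate solitons, particularly in shallow water. The expansion is formal, and it does not show that the fluid equations have such solutions.

In this paper we prove that they do. The waves we construct are long waves, rather than the wave packets of [1]. Their scaled profile is governed at leading order by
$$A''-\lambda A'-A+\tfrac32A^2=0, \tag{1.1}$$
where $\lambda$ measures the distance of the wind speed from its critical value. Theorem 1 shows that the pulse $A_0=\mathrm{sech}^2(\xi/2)$, which solves (1.1) at $\lambda=0$, persists in the full problem. Theorem 2 verifies its hypotheses for air over shallow water. Theorem 3 excludes small solitary waves away from the threshold.

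The long-wave instability is due to Yih [3], and its form for thin layers to Hooper [4]. Hooper and Grimshaw [5] and Charru and Fabre [6] derived formal equations of Kuramoto–Sivashinsky and Korteweg–de Vries type for the interface. Nonlocal thin-layer models are studied in [7]. Ogawa [8] proved that solitary waves persist in a dissipatively perturbed Korteweg–de Vries equation. The profile (1.1) is therefore expected, and the issue is to obtain it from the Navier–Stokes equations.

For those equations, Renardy and Joseph [9] treated the bifurcation of periodic waves in two-fluid flow. Leoni and Tice [10], and Stevenson and Tice [11] for several layers, constructed localized waves driven by an applied moving force. For one fluid on an incline, unforced bores are constructed in [12] and periodic roll waves in [13]. We know of no earlier existence proof for an unforced solitary wave in two-fluid viscous shear flow.

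Two ideas are borrowed. In §4 we test the Orr–Sommerfeld equation with $\phi/U$. This device goes back to McLeod and is used in [14, 15] for steady disturbances of one fluid; we extend it to two fluids and non-zero wave speed. In §6 we compare Fourier multipliers with their long-wave limits, as Friesecke and Pego [16] did for lattices.

## 2. Formulation of the problem

We consider two-dimensional flow between horizontal plates, the lower of which is at rest. Lengths are scaled with the undisturbed depth $D$ of the air. Velocities are scaled with $\mathcal U=\tau_0D/\mu_a$, where $\tau_0$ is the wind stress on the flat interface. The water occupies $-h<y<\eta$ and the air $\eta<y<1$.

The scaled viscosity and density $(\mu,\rho)$ equal $(1,1)$ in the air and $(m,r)=(\mu_w/\mu_a,\rho_w/\rho_a)$ in the water. With surface tension $S$, the remaining parameters are
$$R=\frac{\mathcal UD}{\nu_a},\qquad \mathsf F=\frac{(\rho_w-\rho_a)gD^3}{\mu_a\nu_a},\qquad \mathsf T=\frac{SD}{\mu_a\nu_a}.$$
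Only $R$ depends on the strength of the wind. We write $[f]$ for the air value minus the water value at the interface, and put $\theta=1-1/m$ and $\langle k\rangle=1+|k|$.

The basic flow has pressure $Px$, apart from the hydrostatic part, and velocity
$$U(y)=U_0+\mu^{-1}\left(y+\tfrac12Py^2\right),\qquad U_0=\left(h-\tfrac12Ph^2\right)/m. \tag{2.1}$$
Throughout we assume $m>1$, $r>1$, $h^2<m$, $\mathsf F>0$, $\mathsf T\ge0$ and
$$P_*\le P\le0,\qquad P_*=-2(m+h)/(m-h^2).$$
The case $P=0$ is plane Couette flow. The case $P=P_*$, for which $U(1)=0$, is plane Poiseuille flow. In all cases $U>0$ between the plates.

In a frame moving with speed $c$, a wave of permanent form satisfies
$$\begin{aligned}
&R\rho\,\mathbf u\cdot\nabla\mathbf u=-\nabla p+\mu\nabla^2\mathbf u,\quad \nabla\cdot\mathbf u=0&&\text{in each fluid},\\
&\mathbf u=(U-c,0)&&\text{on the plates},\\
&[\mathbf u]=0,\quad \mathbf u\cdot\mathbf n=0,\quad [2\mu\mathbf e\mathbf n-p\mathbf n]=R^{-1}(\mathsf F\eta-\mathsf T\mathcal K)\mathbf n&&\text{on }y=\eta(x).
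\end{aligned}\tag{2.2}$$
Here $\mathbf e$ is the rate of strain, $\mathbf n$ the unit normal and $\mathcal K=\eta''(1+\eta'^2)^{-3/2}$. A *solitary wave* is a classical solution with $\eta\not\equiv0$ for which $\eta\to0$ and $\mathbf u-(U-c,0)\to0$ as $|x|\to\infty$.

Put $\mathbf u=(\psi_y,-\psi_x)$, $V=U-c$, $\Psi=\int_0^yV$ and $s=c-U_0$. We shall solve
$$\begin{aligned}
&\mu\nabla^4\psi=R\rho(\psi_y\nabla^2\psi_x-\psi_x\nabla^2\psi_y)&&\text{in each fluid},\\
&\psi=\Psi,\quad\psi_y=\Psi'&&\text{on the plates},\\
&\psi=0,\quad[\psi_y]=0,\quad[\mu\{(1-\eta'^2)(\psi_{yy}-\psi_{xx})-4\eta'\psi_{xy}\}]=0&&\text{on }y=\eta,
\end{aligned}\tag{2.3}$$
together with the derivative of the normal stress condition,
$$[p_x+\eta'p_y]-\frac{d}{dx}[2\mu\,\mathbf n\cdot\mathbf e\mathbf n]+R^{-1}(\mathsf F\eta-\mathsf T\mathcal K)'=0. \tag{2.4}$$
In (2.4), $\nabla p$ stands for $\mu\nabla^2\mathbf u-R\rho\,\mathbf u\cdot\nabla\mathbf u$, which is curl-free by (2.3). A $C^4$ solution of (2.3)–(2.4) gives a solution of (2.2) once a suitable constant is added to the pressure in the water.

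For an infinitesimal disturbance with $\eta=e^{ikx}$ and $\psi-\Psi=\phi(y)e^{ikx}$, and with $\omega=ikR$, the system (2.3) becomes
$$\mathcal O\phi\equiv\mu(\phi^{iv}-2k^2\phi''+k^4\phi)-\omega\rho\{V(\phi''-k^2\phi)-V''\phi\}=0, \tag{2.5}$$
$$\phi=\phi'=0\ \text{on the plates},\qquad\phi(0^\pm)=s,\qquad[\phi']=-\theta,\qquad[\mu(\phi''+k^2\phi)]=0. \tag{2.6}$$
The left side of (2.4) becomes $\ell(k)e^{ikx}$, where
$$\ell(k)=[J]+\frac{ik}{R}(\mathsf F+\mathsf Tk^2),\qquad J=\mu(\phi'''-3k^2\phi')-\omega\rho(V\phi'-V'\phi). \tag{2.7}$$
We write $n(k)=[J]$. It does not depend on $\mathsf F$ or $\mathsf T$.

The homogeneous version of (2.5)–(2.6) is governed by the operator
$$L(k)\phi=(\mathcal O\phi,\ [\phi'],\ [\mu\phi'']),$$
acting on functions with $\phi=\phi'=0$ on the plates and $\phi(0^\pm)=0$. We shall use two conditions on a pair $(c,R)$, both of which are verified in §4.

- **(H1)** $L(k)$ is injective for every real $k$.
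- **(H2)** $\ell(k)\ne0$ for every real $k\neq0$.

## 3. The long-wave limit

Let $t=y$ in the air and $t=-y/h$ in the water, and put $H_0=(1-t)^2(1+2t)$ and $H_1=t(1-t)^2$. At $k=0$ the unique solution of (2.5)–(2.6) is $\phi_0=sH_0+u_aH_1$ in the air and $\phi_0=sH_0-hu_wH_1$ in the water, where
$$u_a=sq-\frac{m-1}{m+h},\qquad u_w=sq+\frac{h\theta}{m+h},\qquad q=\frac{3(m-h^2)}{2h(m+h)}. \tag{3.1}$$
Hence $n(0)=[\mu\phi_0''']=K(c-c_0)$, with
$$K=\frac{3\Lambda}{h^3(m+h)},\qquad c_0=U_0+s_0,\qquad s_0=\frac{2(m-1)h^2(1+h)}{\Lambda}>0, \tag{3.2}$$
where $\Lambda=m^2+4mh+6mh^2+4mh^3+h^4$. This is Yih's long-wave speed [3].

Let $\chi=\partial\phi_0/\partial s$. It is piecewise cubic, with $\chi=\chi'=0$ on the plates and
$$\chi(0^\pm)=1,\qquad\chi'(0^\pm)=q,\qquad\mu\chi''(0^\pm)=-(6+4q).$$
Equation (2.5) says that $J'=-k^2\mu(\phi''+k^2\phi)-\omega k^2\rho V\phi$. We insert this in $n=-\int(J\chi)'$, where the integral is over both layers, and integrate by parts once. Since
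$$\int\mu\phi''\chi''=\theta\mu\chi''(0)+s[\mu\chi''']=n(0)$$
for every $k$, the result is
$$n(k)-n(0)=\omega\int\rho\{(V\phi'-V'\phi)\chi'+k^2V\phi\chi\}+k^2\int\mu(\phi''\chi+\phi\chi''+4\phi'\chi'+k^2\phi\chi).$$

Near the origin $\phi$ is analytic in $(\omega,k^2)$, with real Taylor coefficients when $c$ is real. Therefore
$$\ell(k)=K(c-c_0)+ikb+(\delta_0+R^2\delta_1)k^2+O(k^3),\qquad b=\frac{\mathsf F}{R}-R\beta, \tag{3.3}$$
where
$$\beta=-\int\rho(V\phi_0'-V'\phi_0)\chi',\qquad\delta_0=2\int\mu\phi_0'\chi'-[\mu(\phi_0\chi)'].$$
The coefficients $\beta,\delta_0,\delta_1$ are real and analytic in $c$, and are independent of $R$, $\mathsf F$ and $\mathsf T$. We shall not need the value of $\delta_1$.

From now on these coefficients, and $u_a,u_w$, are evaluated at $c=c_0$, except in the function $b(c,R)$. When $\beta>0$, long waves become unstable at
$$R_c=(\mathsf F/\beta)^{1/2},\qquad\text{and we put}\qquad\delta=\delta_0+R_c^2\delta_1 .$$

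For $f=f_0H_0+f_1H_1$ and $g=H_0+g_1H_1$, direct integration over $0<t<1$ gives
$$\begin{aligned}
I_0&=\textstyle\int f'g'=\frac65f_0+\frac1{10}(f_0g_1+f_1)+\frac2{15}f_1g_1,\\
I_1&=\textstyle\int(tf'-f)g'=\frac{11}{10}f_0+\frac15f_1+\frac1{30}f_1g_1,\\
I_2&=\textstyle\int(\frac12t^2f'-tf)g'=\frac5{14}f_0+\frac{19}{420}f_0g_1+\frac{11}{140}f_1+\frac1{70}f_1g_1 .
\end{aligned}$$
We take $(f_0,f_1,g_1)=(s_0,u_a,q)$ in the air and $(s_0,-hu_w,-hq)$ in the water. Then $\beta=\beta_a+r\beta_w$, where
$$\beta_a=s_0I_0^a-I_1^a-PI_2^a,\qquad\beta_w=\frac{s_0}{h}I_0^w+\frac1mI_1^w-\frac{Ph}{m}I_2^w, \tag{3.4}$$
and
$$\delta_0=s_0\left\{\frac{12}5\Big(1+\frac mh\Big)+\frac85(m-1)q+\frac4{15}(1+mh)q^2\right\}+\frac{4(m-1)(1+h)}{15(m+h)}\{3-(1-h)q\}. \tag{3.5}$$

We next find the nonlinear coefficient. For small *constant* $\eta$, the system (2.3) has a unique piecewise cubic solution $\bar\psi=\Psi+\eta\phi_0+\eta^2\phi_2+\dots$, which is analytic in $(\eta,c)$. On it the left side of (2.4) equals
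$$\Pi(\eta)\equiv[\mu\bar\psi_{yyy}]=K(c-c_0)\eta+\alpha\eta^2+O(|c-c_0|\eta^2+|\eta|^3). \tag{3.6}$$
At $c=c_0$ the interface conditions of order $\eta^2$ are
$$\phi_2=-\phi_0'-\tfrac12V',\qquad[\phi_2']=-[\phi_0''+\tfrac12V''],\qquad[\mu\phi_2'']=-[\mu\phi_0''']=0 .$$
Green's formula for the two piecewise cubics $\phi_2$ and $\chi$ gives $\alpha=[\mu\phi_2''']=-\mu\chi''(0)[\phi_2']+[\mu\phi_2\chi''']$. Explicitly,
$$\alpha=-\theta(6+4q)\left(\tfrac12P-6s_0-4u_a\right)-(12+6q)\left(u_a+\tfrac12\right)-\frac{6m}{h^3}(2-hq)\Big(u_w+\frac1{2m}\Big). \tag{3.7}$$

## 4. Finite wavenumbers and the short-wave limit

We first establish (H1) under a condition that involves the speed of the wave and not that of the wind.

**Lemma 1.** *Condition (H1) holds if $c$ is real and*
$$|c|\,R\,\max(1,rh/m)<2. \tag{4.1}$$

*Proof.* Let $L(k)\phi=0$ and put $\sigma=\phi/U$. The zeros of $U$ are simple and lie on the plates, so $\sigma$ is smooth on each closed layer. It vanishes at both ends of each layer, and $\sigma'$ is continuous at $y=0$.

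The stress $\tau=\mu U'=1+Py$ is continuous. On each plate either $U=0$ or $\sigma'=0$, so $\mu\phi''\bar\sigma'=2\tau|\sigma'|^2$ there. Also $U\phi''-U''\phi=(U^2\sigma')'$. Multiplying (2.5) by $\bar\sigma$, integrating by parts and taking real parts, we obtain
$$E_a+E_w-P\int(2|\sigma'|^2+k^2|\sigma|^2)-\tau|\sigma'|^2\Big|_{-h}^{1}=-kRc\,\mathrm{Im}\int\rho U'\sigma\bar\sigma'. \tag{4.2}$$
Here $E_a$ and $E_w$ are the integrals of $\mu U(|\sigma''|^2+2k^2|\sigma'|^2+k^4|\sigma|^2)$ over the two layers.

The other terms on the left are non-negative. Indeed $P\le0$ and $\tau(-h)>0$, while on the upper plate either $\sigma'=0$, or $U=0$ and $\tau\le0$.

Consider a layer of thickness $d$, and let $w=t(1-t)$. As a quadratic in $t$,
$$U=U|_{t=0}(1-t^2)+U_t|_{t=0}\,w+U|_{t=1}t^2 .$$
This formula, its mirror image and concavity give $U\ge d\,w\max|U'|$.

Since $\sigma'$ has mean zero, its expansion in Legendre polynomials gives
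$$\int w|\sigma''|^2\ge2d^{-2}\|\sigma'\|^2,$$
with $L^2$ norms over the layer. Further, $\int w(|\sigma|^2)''=-2d^{-2}\|\sigma\|^2$, so that
$$2k^2d^{-2}\|\sigma\|^2\le-2k^2\,\mathrm{Re}\int w\sigma''\bar\sigma\le\int w(|\sigma''|^2+k^4|\sigma|^2).$$
The energy of the layer is therefore at least $2\mu d^{-1}\max|U'|\,|k|\,\|\sigma\|\|\sigma'\|$.

It follows that the layer contributes at most $|c|R\rho d/(2\mu)$ times its energy to the right side of (4.2). By (4.1), $E_a=E_w=0$, and so $\sigma=0$. ∎

**Lemma 2.** *Let (H1) hold at $(c_0,R_0)$. There are $\gamma_0,C>0$ such that, for complex $k,c,R$ with $|\mathrm{Im}\,k|,\ |c-c_0|,\ |R-R_0|\le\gamma_0$, the equation $L(k)\phi=(f,g_1,g_2)$ has a unique solution. It is holomorphic in $(k,c,R)$, and*
$$\sum_{j=0}^4\langle k\rangle^{4-j}\|\phi^{(j)}\|_\infty\le C\left(\|f\|_\infty+\langle k\rangle^3|g_1|+\langle k\rangle^2|g_2|\right). \tag{4.3}$$
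*In the same region,*
$$n(k)=2(1+m)s\,|\mathrm{Re}\,k|^3+O(\langle k\rangle^2). \tag{4.4}$$

*Proof.* First take real $k$ and $(c,R)=(c_0,R_0)$. There are eight conditions for eight constants of integration, so (H1) gives invertibility. Continuity then gives (4.3) for bounded $k$.

Suppose that (4.3) fails along a sequence with $|k|\to\infty$. Put $Y=|k|y$ and normalize so that $\max_{j\le4}\|\partial_Y^j\phi\|_\infty=1$. The scaled data and inertial terms tend to zero, so $(\partial_Y^2-1)^2\phi\to0$ uniformly. Hence the derivatives of order at most three do not all tend to zero.

After a translation, a subsequence converges to a bounded non-zero solution of $(\partial_Y^2-1)^2\phi=0$ in one of three settings:

1. on the whole line;
2. on a half-line, with $\phi=\phi'=0$ at its end;
3. on two half-lines, with $\phi(0^\pm)=[\phi']=[\mu\phi'']=0$.

There is no such solution in the first two settings. In the third, $\phi=a_\pm Ye^{-|Y|}$ with $a_+=a_-$ and $a_+=-ma_-$, so again $\phi=0$. This contradiction proves (4.3) for real $k$.

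In the norms of (4.3), passing to the complex parameters changes $L$ by $O(\gamma_0)$. A Neumann series completes the first part.

For (4.4), let $\kappa=|\mathrm{Re}\,k|$. Subtract from the solution of (2.5)–(2.6) the function $s(1+\kappa|y|)e^{-\kappa|y|}$, cut off near the plates. This function contributes $2(1+m)s\kappa^3+O(\langle k\rangle^2)$ to $[J]$. The difference has data of size $O(\langle k\rangle^3)$ in (4.3), and so contributes $O(\langle k\rangle^2)$. ∎

**Lemma 3.** *If (H1) holds at $(c_0,R_0)$, then (H2) holds there for all but finitely many $\mathsf T$.*

*Proof.* For real $k$, the function $\mathrm{Re}\,\ell=\mathrm{Re}\,n$ is real-analytic and independent of $\mathsf T$. It is positive for large $|k|$, by (4.4) and $s_0>0$. It therefore has finitely many zeros. At each non-zero one, $\mathrm{Im}\,\ell$ vanishes for at most one $\mathsf T$. ∎

## 5. Nonlinear reduction

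We flatten the interface by $y=z+\eta(x)j(z)$, where $j=1-z$ in the air and $j=1+z/h$ in the water. Writing the parallel flow of §3 in the variable $z$, we put
$$\psi=\bar\psi(z;\eta(x))+\varphi(x,z).$$
The conditions on the plates, and $\psi=0$ on the interface, become $\varphi=\varphi_z=0$ on the plates and $\varphi=0$ on $z=0^\pm$. We impose these on $\varphi$ from now on.

For $f=\int\hat f(k,z)e^{ikx}dk$, with $\hat f(k,\cdot)$ continuous on each closed layer, define the Wiener norm
$$\|f\|_{\mathcal W}=\int\sup_z|\hat f(k,z)|\,dk .$$
It dominates the supremum norm and is unchanged by dilations of $x$. Restriction to $z=0^\pm$ costs no derivative in this norm.

Let $\mathcal B$ denote either of the norms
$$\text{(i)}\ \ \max_\pm\|e^{\pm\gamma x}f\|_{\mathcal W}\quad(0\le\gamma\le\gamma_0),\qquad\text{(ii)}\ \ \|f\|_{\mathcal W}+N\big\|\sup_z|\hat f|\big\|_{L^2}\quad(N>0).$$
Young's inequality and the identity $\|\mathrm{sech}\,\gamma x\|_{\mathcal W}=1$ give
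$$\|f\|_{\mathcal W}\le\|f\|_{\mathcal B},\qquad\|fg\|_{\mathcal B}\le\|f\|_{\mathcal W}\|g\|_{\mathcal B}. \tag{5.1}$$
By a shift of contour, a Fourier multiplier that is holomorphic and bounded for $|\mathrm{Im}\,k|\le\gamma$ acts on (i) with norm at most its supremum. For (ii), boundedness on the real axis suffices.

The spaces $\mathcal W^i$ and $\mathcal B^i$ include all derivatives up to order $i$. We write $\mathsf D=-i\partial_x$ and $M(k)=(\ell(k)-\ell(0))/(ik)$.

**Proposition 4.** *Let (H1) hold at $(c_0,R_0)$. Let $(c,R)$ be near this point, and let $\|\eta\|_{\mathcal W^4}+\|\eta'\|_{\mathcal B^3}$ be small. Then (2.3) has a unique small solution $\varphi\in\mathcal B^4$, and $\|\varphi\|_{\mathcal B^4}\le C\|\eta'\|_{\mathcal B^3}$. Equation (2.4) becomes*
$$M(\mathsf D)\eta'+\Pi(\eta)+\mathcal R=0, \tag{5.2}$$
*where $\mathcal R$ is holomorphic in $(\eta,c,R)$ and*
$$\|\mathcal R\|_{\mathcal B^1}\le C\left(\|\eta\|_{\mathcal W^4}+\|\eta'\|_{\mathcal B^3}\right)\|\eta'\|_{\mathcal B^3}. \tag{5.3}$$
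*The constants and neighbourhoods do not depend on $\gamma$ or $N$.*

*Proof.* The change of variable replaces $\partial_y$ by $(1+\eta j')^{-1}\partial_z$ and $\partial_x$ by $\partial_x-\eta'j(1+\eta j')^{-1}\partial_z$. Carry out all differentiations. Then replace $\eta',\eta'',\dots$ by $\zeta,\zeta',\dots$, and regard $\zeta$ as independent of $\eta$.

Consider four expressions: the vorticity equation, the two jump conditions in (2.3), and the left side of (2.4) minus $\Pi(\eta)$. Each is a convergent power series in $\eta$, $\zeta$, $\varphi$ and the derivatives of $\zeta$ and $\varphi$, with coefficients polynomial in $z$. The derivatives of $\varphi$ have orders at most $4,1,2,3$ respectively, and those of $\zeta$ have orders at most $3,0,1,2$. All four expressions vanish when $\zeta=\varphi=0$, because $\bar\psi$ solves (2.3) for constant $\eta$.

By (5.1) they define bounded holomorphic maps from a fixed ball of $\mathcal W^4\times\mathcal B^3\times\mathcal B^4$ into $\mathcal B^0$, $\mathcal B^3$, $\mathcal B^2$ and $\mathcal B^1$ respectively. At the origin, the derivative of the first three with respect to $\varphi$ is $L(\mathsf D)$. By (4.3) it has a uniformly bounded inverse.

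The implicit function theorem therefore gives a holomorphic solution $\varphi(\eta,\zeta)$ on a fixed ball, with $\varphi(\eta,0)=0$. The fourth expression becomes a bounded holomorphic map $\mathcal M(\eta,\zeta)$ with $\mathcal M(\eta,0)=0$. By Taylor's formula, $\mathcal M$ is the sum of a term linear in $\zeta$ alone and a remainder $\mathcal R$ that satisfies (5.3).

Finally set $\zeta=\eta'$. Subtracting $\eta jV$ from the first variation of the flattened stream function recovers the problem (2.5)–(2.6). The linear part of (2.4) is thus $\ell(\mathsf D)\eta$. Since $\Pi'(0)=\ell(0)$, the term linear in $\zeta$ is $M(\mathsf D)\zeta$. ∎

## 6. Construction of the solitary waves

Assume that $\beta>0$, $\alpha\ne0$ and $\delta\neq0$, and that (H1) and (H2) hold at $(c_0,R_c)$. At that point $b=0$ and $\partial_Rb=-2\beta$, so $b$ may replace $R$ as a parameter. We introduce the scaling
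$$c=c_0+\frac{\delta\varepsilon^2}{K},\qquad b=\delta\varepsilon\lambda,\qquad\eta=-\frac{3\delta}{2\alpha}\varepsilon^2A(\xi),\qquad\xi=\varepsilon x, \tag{6.1}$$
with $|\lambda|\le\frac14$, and use the norm (i) with $\gamma=\varepsilon/2$. In the variable $\xi$ this is the fixed norm $|A|_*=\max_\pm\|e^{\pm\xi/2}A\|_{\mathcal W}$. Define
$$\|A\|_X=|A|_*+\sum_{i=1}^4\varepsilon^{i-1}|A^{(i)}|_*,\qquad\|f\|_Z=|f|_*+\varepsilon|f'|_* .$$
By Leibniz' rule, $X$ is an algebra uniformly in $\varepsilon\le1$.

For $A$ in a bounded subset of $X$ we have $\|\eta\|_{\mathcal B^4}\le C\varepsilon^2$ and $\|\eta'\|_{\mathcal B^3}\le C\varepsilon^3$. Dividing (5.2) by $-3\delta^2\varepsilon^4/(2\alpha)$, and using (3.6) and (5.3), we obtain
$$\ell_\varepsilon A-\tfrac32A^2+\mathcal R_\varepsilon(A,\lambda)=0,\qquad\|\mathcal R_\varepsilon\|_Z\le C\varepsilon. \tag{6.2}$$
Here $\ell_\varepsilon$ is the multiplier in $\xi$ with symbol $\ell_\varepsilon(\kappa)=\ell(\varepsilon\kappa)/(\delta\varepsilon^2)$.

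**The multiplier.** Let $\ell_0(\kappa)=1+i\lambda\kappa+\kappa^2$. On the strip $|\mathrm{Im}\,\kappa|\le\frac12$ we have $|\ell_0|\ge C^{-1}\langle\kappa\rangle^2$. We claim that, on the same strip and for small $\varepsilon$,
$$|\ell_\varepsilon-\ell_0|\le C\varepsilon\langle\kappa\rangle^3,\qquad|\ell_\varepsilon|\ge C^{-1}\langle\kappa\rangle^2\langle\varepsilon\kappa\rangle. \tag{6.3}$$
The first bound follows from (3.3) and (4.4), since $|c-c_0|+|R-R_c|\le C\varepsilon$. It implies the second when $|\varepsilon\kappa|\le k_1$, for a small fixed $k_1$.

For real $|k|\ge k_1/2$, condition (H2) and (4.4) give $|\ell(k)|\ge C^{-1}|k|^3$ at $(c_0,R_c)$. By Cauchy's estimate, an $O(\varepsilon)$ change of $(k,c,R)$ changes $\ell$ by $O(\varepsilon\langle k\rangle^3)$. This gives the second bound for $|\varepsilon\kappa|\ge k_1$.

It follows from (6.3) that $\ell_\varepsilon^{-1}:Z\to X$ is uniformly bounded, and that $\ell_\varepsilon^{-1}-\ell_0^{-1}:X\to X$ has norm $O(\varepsilon)$. Thus (6.2) is equivalent to
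$$A=\tfrac32\ell_0^{-1}A^2+O_X(\varepsilon).$$
Put $G=(1-\partial_\xi^2)^{-1}$ and $A=A_0+v$, where $A_0=\mathrm{sech}^2(\xi/2)=\frac32GA_0^2$. Expanding $\ell_0^{-1}$ in $\lambda$, we arrive at
$$\mathcal L(v,\lambda)\equiv v-3G(A_0v)+\lambda GA_0'=\mathcal H(v,\lambda), \tag{6.4}$$
where $\mathcal H$ is holomorphic on a fixed ball and
$$\|\mathcal H\|_X\le C(\varepsilon+\|v\|_X^2+|\lambda|^2).$$

**The linear problem.** We show that $\mathcal L$, restricted to $v'(0)=0$, has an inverse on $X$ that is bounded uniformly in $\varepsilon$. Given $f\in X$, the equation $\mathcal L(f+g,\lambda)=f$ reads
$$g-g''-3A_0g=3A_0f-\lambda A_0'. \tag{6.5}$$
The bounded solutions of the homogeneous equation are the multiples of $A_0'$. So (6.5) has a decaying solution exactly when
$$\lambda=3\int A_0A_0'f\Big/\int A_0'^2 .$$
Since $A_0''(0)\neq0$, the condition $g'(0)=-f'(0)$ fixes $g$ uniquely. Variation of constants gives
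$$|g|+|g'|+|g''|\le Ce^{-3|\xi|/4}\|f\|_X .$$
As $H^1(\mathbb R)\subset\mathcal W$, this bounds $|g|_*+|g'|_*$. Equation (6.5) and its first two derivatives then give $\|g\|_X\le C\|f\|_X$.

**The iteration.** On the ball of radius $2\varepsilon^{1/2}$ we have $\|\mathcal H\|_X\le C\varepsilon$. By Cauchy's estimate, $\mathcal H$ has Lipschitz constant $O(\varepsilon^{1/2})$ on the ball of radius $\varepsilon^{1/2}$. Hence $\mathcal L^{-1}\mathcal H$ is a contraction of the smaller ball. It preserves real pairs $(v,\lambda)$, so its fixed point is real, and
$$\|v\|_X+|\lambda|\le C\varepsilon .$$
Proposition 4 supplies the corresponding $C^4$ stream function, with the same exponential decay. Also $b=O(\varepsilon^2)$, and therefore $R-R_c=O(\varepsilon^2)$.

**The wind speed.** Multiply (6.2) by $A_0'$ and integrate. The terms $A-A''-\frac32A^2$ contribute $-\frac32\int A_0'v^2=O(\varepsilon^2)$. Surface tension enters $\ell_\varepsilon$ only through $-\mathsf T\varepsilon(R\delta)^{-1}\partial_\xi^3$, and enters $\mathcal R_\varepsilon$ only through the cubic curvature term, which is $o(\varepsilon)$. Thus
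$$\lambda\int A_0'^2+\frac{\mathsf T\varepsilon}{R_c\delta}\int A_0''^2=O(\varepsilon),$$
where, as $\varepsilon\to0$, the constant on the right is independent of $\mathsf T$. The two integrals equal $8/15$ and $8/21$. Since $b=-2\beta(R-R_c)+O(|c-c_0|+|R-R_c|^2)$, we have proved the following.

**Theorem 1.** *Suppose that $\beta>0$, $\alpha\neq0$ and $\delta\ne0$, and that (H1) and (H2) hold at $(c_0,R_c)$. Then for every sufficiently small $\varepsilon>0$ the equations (2.2) have a solitary wave with*
$$c=c_0+\frac{\delta\varepsilon^2}{K},\qquad R=R_c+O(\varepsilon^2),$$
$$\Big|\eta(x)+\frac{3\delta}{2\alpha}\varepsilon^2\mathrm{sech}^2\tfrac12\varepsilon x\Big|\le C\varepsilon^3e^{-\varepsilon|x|/2},\qquad|\mathbf u-(U-c,0)|\le C\varepsilon^2e^{-\varepsilon|x|/2}.$$
*Moreover, with $C'$ independent of $\mathsf T$,*
$$\limsup_{\varepsilon\to0}\left|\frac{R-R_c}{\varepsilon^2}-\frac{5\mathsf T}{14\beta R_c}\right|\le C' .$$

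In particular, for strong surface tension the waves lie just above the critical wind speed.

## 7. Results

We now replace the spectral hypotheses of Theorem 1 by explicit conditions.

**Theorem 2.** *Let $P_*\le P\le0$ and $r>1$. Suppose either that*

*(a) $m\ge10$ and $h\le1/10$, or that*

*(b) $m>1$ and $h$ is sufficiently small, depending on $m$ and $r$.*

*Then $\beta>0$, $\alpha<0$ and $\delta_0<0$. With at most one exception, every $\mathsf F>0$ such that*
$$(\mathsf F/\beta)^{1/2}\,c_0\max(1,rh/m)<2 \tag{7.1}$$
*has the following property: for all but finitely many $\mathsf T\ge0$, the solitary waves of Theorem 1 exist.*

*If $\mathsf F$ is below the exceptional value, or if there is none, the waves are depressions and travel more slowly than $c_0$.*

*Proof.* We first take the three signs for granted. The number $\delta=\delta_0+\mathsf F\delta_1/\beta$ is affine in $\mathsf F$ and negative at $\mathsf F=0$. It therefore vanishes for at most one $\mathsf F$, and is negative up to that value. Lemma 1 and (7.1) give (H1), and Lemma 3 gives (H2). Theorem 1 then applies.

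*Case (a).* Here $\theta\ge0.9$, $P\ge-2.1$ and $m^2\le\Lambda\le1.05m^2$. From (3.1) and (3.2),
$$1.48\le hq\le1.5,\qquad s_0\le\frac{2\theta h^2(1+h)}{m}\le0.22\,\theta h^2,\qquad-\theta\le u_a\le-0.95\,\theta,$$
$$0<\frac{hu_w}{s_0}=hq+\frac{\Lambda}{2m(m+h)(1+h)}\le2.1 .$$

In (3.7) the first term is negative, the second is at most $6+4.5/h$, and the third is at most $-1.5/h^3$. Hence $\alpha<0$.

Divide (3.5) by $\theta(1+h)$. The first term is then at most
$$\frac{54}5h+\frac{6+24h^2}{5m}<1.21 .$$
The second is less than $-2.7$, because $(1-h)q\ge13.3$. Hence $\delta_0<0$.

In the water, $-2.1s_0\le f_1<0$ and $-1.5\le g_1<0$. It follows that $I_0^w$, $I_1^w$ and $I_2^w$ are positive, and so $\beta_w>0$. In the air,
$$\beta_a=|u_a|\left\{\frac15+\frac{11P}{140}+q\Big(\frac1{30}+\frac P{70}\Big)\right\}-Ps_0\Big(\frac5{14}+\frac{19q}{420}\Big)+s_0\Big(I_0^a-\frac{11}{10}\Big).$$
The first term exceeds $0.03\theta$, the second is non-negative, and the third exceeds $-0.008\theta$. Hence $\beta>0$.

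*Case (b).* As $h\to0$ we have $hq\to\frac32$, $u_a\to-\theta$, $u_w=O(h)$, $s_0=O(h^2)$ and $P_*\to-2$. Uniformly in $P$, the formulae of §3 give
$$\alpha\sim-\frac3{2h^3},\qquad\delta_0\sim-\frac{2\theta}{5h},\qquad\beta_a\sim\frac{\theta(7+3P)}{140h},\qquad\beta_w=O(h^2),\qquad c_0\sim\frac hm. \tag{7.2}$$
These have the required signs. ∎

By (7.2), condition (7.1) allows $R_c$ to be as large as about $2m/h$, and $\mathsf F$ to be of order $h^{-3}$. Any prescribed Reynolds number, or any prescribed $\mathsf F$, therefore satisfies (7.1) when the water is shallow enough.

The argument is not confined to thin layers. It applies at any depth at which $\beta>0$ and $\alpha\delta_0\ne0$. For Couette or Poiseuille flow, $\alpha$ and $\delta_0$ are non-zero rational functions of $h$, so the second condition removes only finitely many depths.

As an illustration, take the fluid properties used in [1], for which $m\approx64$ and $r\approx816$. With $D=1$ cm we have $\mathsf F\approx3.8\times10^7$. For Poiseuille flow over a film of depth $0.1$ mm, the formulae of §3 give
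$$\beta\approx0.74,\qquad R_c\approx7.1\times10^3,\qquad c_0\approx1.6\times10^{-4}.$$
The left side of (7.1) is about $1.15$, so the condition holds. The maximum air speed is then about $2.6$ m/s.

We finally show that the restriction to the threshold is not an artefact of the construction.

**Theorem 3.** *Let $\beta R_0^2\neq\mathsf F$, and let (H1) and (H2) hold at $(c_0,R_0)$. There is $\varepsilon_0>0$ such that the only real solution of (2.3)–(2.4) with*
$$|c-c_0|+|R-R_0|+\|\eta\|_{H^6}+\|\psi-\Psi(z)\|_{H^6}<\varepsilon_0$$
*is the basic flow. The last norm is taken over each layer in the flattened coordinates.*

By Lemmas 1 and 3, the hypotheses (H1) and (H2) hold for all but finitely many $\mathsf T$ whenever $(c_0,R_0)$ satisfies (4.1).

*Proof.* Since $H^6\subset\mathcal W^4$, both $\eta$ and $\varphi$ are small in $\mathcal W^4$. Suppose that $\eta'\not\equiv0$. Choose $N$ in the norm (ii) so that the two parts of $\|\eta'\|_{\mathcal B^3}$ are equal. Then $\|\eta'\|_{\mathcal B^3}\le C\varepsilon_0$, so Proposition 4 applies. By uniqueness in $\mathcal W^4$, it produces the given $\varphi$. Dividing (5.3) by $N$ gives
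$$\|\mathcal R\|_{H^1}\le C\varepsilon_0\|\eta'\|_{H^3}.$$

At $(c_0,R_0)$ we have $M(0)=b\neq0$. With (H2) and (4.4), this gives $|M(k)|\ge C^{-1}\langle k\rangle^2$ for real $k$, and the bound persists for nearby $(c,R)$. Differentiating (5.2), and using $|\Pi'(\eta)|\le C\varepsilon_0$, we find
$$\|\eta''\|_{H^2}\le C\varepsilon_0\|\eta'\|_{H^3}.$$

Now multiply (5.2) by $\eta'$ and integrate. The integral of $\Pi(\eta)\eta'$ vanishes, and $|M(k)-b|\le C|k|\langle k\rangle$. Hence
$$|b|\,\|\eta'\|_{L^2}\le C\left(\|\eta''\|_{H^1}+\|\mathcal R\|_{L^2}\right)\le C\varepsilon_0\|\eta'\|_{H^3}.$$
The last two estimates give $\|\eta'\|_{H^3}\le C\varepsilon_0\|\eta'\|_{H^3}$, which is impossible for small $\varepsilon_0$. Thus $\eta=0$, and then $\varphi=0$ by Proposition 4. ∎

## 8. Conclusions

A uniform laminar wind over shallow water can sustain solitary waves. We have proved this for the two-fluid Navier–Stokes equations with gravity and surface tension, without truncating an expansion, and for an explicit range of parameters that includes air over water. The waves appear at the threshold of long-wave instability. In the absence of resonance, no small solitary wave travels near the long-wave speed at other wind speeds.

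The limits (7.2) also separate the roles of the two fluids. The threshold is set by the inertia of the air, since $\beta_a$ is of order $h^{-1}$ while $\beta_w=O(h^2)$. This supports the view in [1] that the two motions cannot be decoupled. The leading nonlinearity, however, is the water term in (3.7), which is of order $h^{-3}$ against $O(h^{-1})$ for the other two terms. The dominance of nonlinearity in the air, reported in [1] for wave packets, does not carry over to these long waves.

The waves constructed here are of small amplitude, and we have not examined their stability. We have not treated boundary-layer or turbulent wind profiles, and the validity of the cubic–quintic equation of [1] for wave packets is not addressed.
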